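\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\title[Strong Reverse H\"older inequalities and the shape of balls]{Strong Reverse H\"older inequalities and the shape of balls in a space of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a space of homogeneous type, Reverse H\"older weights need not be Muckenhoupt weights, Gehring's lemma can fail, and Fujii--Wilson $A_\infty$ weights need not satisfy a Reverse H\"older Inequality (RHI). We give a geometric condition that is necessary and sufficient for the Reverse H\"older and Muckenhoupt classes to coincide. We then show that the other two failures can always be removed: every space of homogeneous type has an equivalent quasi-metric for which the sharp RHI and Gehring's lemma hold with no dilation of balls. We also show that a doubling metric measure space has a bi-Lipschitz equivalent metric with annular decay if and only if it is uniformly perfect. Finally, we answer a question of Prats about subsets of Euclidean space.
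\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$, the Muckenhoupt weights $\bigcup_p A_p$, the Reverse H\"older weights $\bigcup_q RH_q$ and the Fujii--Wilson weights $A_\infty$ form one and the same class. Every Reverse H\"older Inequality (RHI) improves its own exponent \cite{Ge}, and the exponent is controlled by the $A_\infty$ constant in the following sharp way.

\begin{theorem*}[\cite{HP,HPR}]
If $w\in A_\infty(\R^n)$ and $Q$ is a cube, then
\begin{align}\label{sharp}
 \fint_Q w^{1+\eps}\,dx\le 2\Big(\fint_Q w\,dx\Big)^{1+\eps}\qquad\text{for }0<\eps\le \frac{c_n}{[w]_{A_\infty}}.
\end{align}
\end{theorem*}

None of this survives for balls in a general space of homogeneous type. Korte and Kansanen \cite{KK} found a Reverse H\"older weight that is not doubling. Anderson, Hyt\"onen and Tapiola \cite{AHT} found an $A_\infty$ weight with no RHI and an $RH_q$ weight that does not self-improve. They also showed that the theory can be recovered in a weak form, with a dilated ball on the right hand side (see also \cite{KKM}). The strong results have been available only under sufficient conditions, such as continuity of $r\mapsto\mu(B(x,r))$ \cite{ST}, annular decay \cite{Ma,KS}, or doubling of the weight itself \cite{AW}. Kurki \cite{Ku} points out that the right hypothesis on the space remains to be determined. We are thus left with two questions:
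\begin{enumerate}
\item[1)] In exactly which spaces are the Reverse H\"older weights the Muckenhoupt weights?
\item[2)] When the strong results fail, is this caused by the space, or only by the choice of one quasi-metric among the equivalent ones?
\end{enumerate}

We answer the first question in Section \ref{sec:filling}. The two classes coincide if and only if the space has the \emph{filling property}: every ball can be grown to cover its double in boundedly many steps, each of which adds a sparse family of balls that are already almost covered (Theorem \ref{thm:filling}). If the balls satisfy a measure density condition, the same property characterizes the equality of all three classes.

Sections \ref{sec:subdiv} and \ref{sec:strong} answer the second question. \emph{Every} space of homogeneous type has an equivalent quasi-metric, independent of the measure, for which \eqref{sharp} and Gehring's lemma hold on all balls, with hypotheses on sub-balls only (Theorem \ref{thm:strong} and Corollary \ref{cor:main}). For length spaces we obtain \eqref{sharp} in the original metric. In Section \ref{sec:annular} we show that a $(1+\eps)$-bi-Lipschitz change of metric produces annular decay in every uniformly perfect doubling space, and the filling property in every doubling space without isolated points. Section \ref{sec:failure} answers a question of Prats \cite{Pr}: both failures found in \cite{AHT} occur for Euclidean balls on closed subsets of $\R^n$.

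The closest predecessor of our answer to the second question is due to Mac\'ias and Segovia \cite{MS2}, who found an equivalent quasi-metric whose balls are themselves spaces of homogeneous type. That property does not transfer a hypothesis from balls to intersections of balls. We construct a metric in which, at every scale, each ball is \emph{exactly} a union of boundedly overlapping smaller balls, as a cube is a union of smaller cubes. The weak theory of \cite{AHT} can then be run inside a single ball, where it yields strong conclusions.

Two points remain open. We do not characterize the validity of Gehring's lemma alone for a prescribed quasi-metric. Also, the construction in Section \ref{sec:subdiv} raises the metric to a power $\theta<1$, and we do not know whether Corollary \ref{cor:main} can always be achieved with a bi-Lipschitz equivalent metric when $\rho$ is a metric.

\section{Set-up and notation}

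Throughout, $\rho$ is a quasi-metric on $X$ with $\rho(x,y)\le\kappa(\rho(x,z)+\rho(z,y))$. We assume that the balls $B(x,r)=\{y:\rho(x,y)<r\}$ are open, as they are for any power of a metric, and we write $\lambda B(x,r)=B(x,\lambda r)$. The Borel measure $\mu$ satisfies $0<\mu(2B)\le D\mu(B)<\infty$ for all balls. Constants in $\lesssim$ may depend on $\kappa$, on $D$ and on the constants in any geometric hypothesis in force. Other dependencies are shown as subscripts or stated. We write $f(E)=\int_Ef\,d\mu$ and $f_E=\fint_Ef\,d\mu=f(E)/\mu(E)$, and $M$ is the non-centered maximal operator.

We use freely the geometric doubling of $\rho$, the weak $(1,1)$ and $L^q$ bounds for $M$, Lebesgue's differentiation theorem \cite{CW} and Christ's dyadic cubes \cite{Ch}. We also need the Coifman--Rochberg inequality (\cite{CR}; see \cite{KM} for the proof outside $\R^n$):
\begin{align}\label{CR}
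 \fint_B(Mf)^\gamma\,d\mu\lesssim_\gamma\inf_B\,(Mf)^\gamma,\qquad 0<\gamma<1.
\end{align}

\subsection{Weight classes}
A weight is a nonnegative function, integrable on balls, that does not vanish almost everywhere. It is \emph{doubling} if $w(2B)\le Cw(B)$ for all balls. The classes $A_p$, $RH_q$ ($1<p,q<\infty$) and $A_\infty$ are defined by the finiteness of
\begin{align*}
 [w]_{A_p}=\sup_B w_B\big((w^{1-p'})_B\big)^{p-1},\quad
 [w]_{RH_q}=\sup_B\frac{((w^q)_B)^{1/q}}{w_B},\quad
 [w]_{A_\infty}=\sup_B\frac{\int_BM(1_Bw)\,d\mu}{w(B)},
\end{align*}
where the last two suprema ignore balls with $w(B)=0$. The $L^q$ bound for $M$ gives $RH_q\subseteq A_\infty$, and H\"older's inequality gives
\begin{align}\label{holder}
 w(E)\le[w]_{RH_q}\big(\mu(E)/\mu(B)\big)^{1/q'}w(B),\qquad E\subseteq B.
\end{align}
Applying \eqref{holder} at a density point of $\{w=0\}$ shows that a doubling $RH_q$ weight is positive almost everywhere. By \cite[Chapter I]{ST},
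\begin{align}\label{ST}
 \bigcup_pA_p=\Big\{w\in\bigcup_qRH_q: w\text{ is doubling}\Big\}.
\end{align}
Our main analytic tool is the weak RHI.

\begin{theorem}[{\cite[Section 5]{AHT}}]\label{thm:weak}
Let $\sigma>\kappa$ and $A\ge1$, and suppose that $\int_BM(1_Bw)\,d\mu\le Aw(\sigma B)$ for all balls. Then, with $c=c(\kappa,D,\sigma)>0$,
\begin{align*}
 \Big(\fint_Bw^{1+\eps}\,d\mu\Big)^{1/(1+\eps)}\lesssim_\sigma\fint_{\sigma B}w\,d\mu\qquad\text{for all balls $B$ and }0<\eps\le c/A.
\end{align*}
\end{theorem}

\subsection{Thick balls}
We say that the balls of $X$ are \emph{thick} if $\mu(B\cap B(y,u))\ge c\mu(B(y,u))$, with a fixed $c>0$, whenever $y\in B=B(x,r)$ and $0<u\le r$. For $u>r$ we then have $\mu(B\cap B(y,u))\gtrsim\mu(B)$. Hence each $(B,\rho,\mu)$ is a space of homogeneous type with uniform constants, and its maximal operator satisfies $M_Bf\lesssim M(1_Bf)$ on $B$. The next lemma is a form of Stein's $L\log L$ theorem \cite{St}.

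\begin{lemma}\label{lem:stein}
Suppose that the balls are thick. If $f\ge0$, $0<f(B)<\infty$ and $\lambda\ge1$, then
\begin{align*}
 \int_{\lambda B}M(1_Bf)\,d\mu\lesssim_\lambda\int_Bf\log\Big(e+\frac f{f_B}\Big)d\mu\lesssim\int_BM(1_Bf)\,d\mu.
\end{align*}
If the last integral is at most $Af(B)$, then $f(E)\le\frac12f(B)$ for all $E\subseteq B$ with $\mu(E)\le e^{-CA}\mu(B)$, where $C\lesssim1$.
\end{lemma}

\begin{proof}
For the first inequality, integrate the bound $\mu(\{M(1_Bf)>t\})\lesssim t^{-1}f(B\cap\{f>t/2\})$ over $t>2f_B$. For the second, let $t\ge f_B$ and take the maximal dyadic cubes of the space $B$ on which the average of $f$ exceeds $t$. These averages are $\lesssim t$, and the cubes cover almost all of $B\cap\{f>t\}$. Thus
\begin{align*}
 t^{-1}f(B\cap\{f>t\})\lesssim\mu(B\cap\{M(1_Bf)>ct\}).
\end{align*}
We integrate over $t>f_B$ and use $f\le M(1_Bf)$ almost everywhere on $B$, which also shows that $A\ge1$. Finally, splitting at the height $\Lambda f_B$ gives $f(E)\le\Lambda f_B\mu(E)+C'Af(B)/\log\Lambda$, and we take $\Lambda=e^{4C'A}$.
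\end{proof}

\section{Equivalence of the Reverse H\"older and Muckenhoupt classes}\label{sec:filling}

\subsection{The filling property}
All sets below are measurable. We call a ball $P$ \emph{$\alpha$-close} to a set $F$ if $\mu(P\setminus F)\le\alpha\mu(P)$.

\begin{defin}
Let $0<\alpha<1$. A set $F'\supseteq F$ is an \emph{$\alpha$-enlargement} of $F$ if $F'\setminus F$ is covered by at most countably many balls $P_i$ for which there are pairwise disjoint sets
\begin{align*}
 G_i\subseteq P_i\cap F\qquad\text{with}\qquad\mu(G_i)\ge(1-\alpha)\mu(P_i).
\end{align*}
The space has the \emph{filling property} if for each $\alpha\in(0,1)$ there is an $n$ such that, starting from any ball $B$, some sequence of $n$ successive $\alpha$-enlargements ends in a set containing $2B$.
\end{defin}

For instance, adding one $\alpha$-close ball to $F$ is an $\alpha$-enlargement.

\begin{example}\label{ex:plane}
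Suppose that $r\mapsto\mu(B(z,r))$ is continuous for a dense set of centers $z$. Given $B=B(x,r)$, pick such a $z\in B(x,r/2\kappa)$. By continuity and doubling, we can pass from $B(z,r/2\kappa)\subseteq B$ to $B(z,3\kappa r)\supseteq2B$ through $\lesssim1/\alpha$ concentric balls, each $\alpha$-close to the previous one. So $X$ has the filling property. This is the mechanism used in \cite{ST}.

It follows that \emph{every doubling measure without atoms on a subset of the Euclidean plane has the filling property}. Indeed, two distinct circles meet in a null set, so only countably many circles have positive measure, while every ball of $X$ is uncountable. Arc length on the union of a circle and one of its radii therefore has the filling property, although it has neither annular decay nor the continuity assumed in \cite{ST}.
\end{example}

\begin{theorem}\label{thm:filling}
For a space of homogeneous type, the following conditions are equivalent:
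\begin{enumerate}
\item[1)] the space has the filling property;
\item[2)] $\bigcup_qRH_q=\bigcup_pA_p$;
\item[3)] for some $q>1$, every weight in $RH_q$ is doubling.
\end{enumerate}
If the balls are thick, they are also equivalent to
\begin{enumerate}
\item[4)] $A_\infty=\bigcup_qRH_q=\bigcup_pA_p$.
\end{enumerate}
\end{theorem}

Since doubling $RH_q$ weights self-improve \cite[Theorem 5.2]{AW}, the filling property also implies Gehring's lemma.

The main point of Theorem \ref{thm:filling} is that 3) implies 1). For this we have to build a weight out of a failure of filling, and we need two lemmas.

\subsection{Construction of weights}
The selection in the first lemma is of C\'ordoba--Fefferman type \cite{CF}.

\begin{lemma}\label{lem:saturate}
For $\alpha,\eta\in(0,1)$ there is an integer $m=m(\alpha,\eta,\kappa,D)$ such that every set $F$ of finite measure can be turned by $m$ successive $\alpha$-enlargements into a set $F^*$ with the following properties:
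\begin{enumerate}
\item[i)] $F^*\setminus F$ is covered by balls that are $\frac\alpha2$-close to $F$;
\item[ii)] every ball that is $\frac\alpha2$-close to $F$ is $\eta$-close to $F^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
All balls $\frac\alpha2$-close to $F$ lie in $\{M1_F\ge\frac12\}$, which has finite measure. Having chosen $P_1,\dots,P_{i-1}$, consider those of them that are not $\eta$-close to $F\cup P_1\cup\dots\cup P_{i-1}$. Stop if there are none. Otherwise let $P_i$ be one whose measure is at least half the supremum of their measures. Put $F^*=F\cup\bigcup_iP_i$, so that i) holds.

The sets $E_i=P_i\setminus(F\cup P_1\cup\dots\cup P_{i-1})$ are disjoint and $\mu(E_i)>\eta\mu(P_i)$. Hence $\mu(P_i)\to0$ if the process does not stop. A ball $P$ violating ii) would be a candidate at every stage and would force $\mu(P_i)\ge\frac12\mu(P)$ for all $i$. This proves ii).

Suppose that $j>i$ and $P_j$ meets $P_i$. Then $\mu(P_j)\le2\mu(P_i)$. A fixed dilate of the ball with the larger radius contains both balls and has measure $\lesssim\mu(P_i)$, so $P_j\subseteq\{M1_{P_i}>c\}$. The disjointness of the $E_j$ and the weak $(1,1)$ bound give
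\begin{align*}
 \sum_{j>i,\ P_j\cap P_i\ne\emptyset}\mu(P_j)\le\frac C\eta\,\mu(P_i).
\end{align*}
Let $m\ge2C/(\alpha\eta)$. We can color the balls with $m$ colors so that, for each $i$, the terms of this sum having the color of $P_i$ add up to at most $\frac\alpha2\mu(P_i)$. For a finite sequence, color backwards and give $P_i$ the color that contributes least. For an infinite sequence, apply a diagonal argument to the colorings of its initial segments.

Let $G_i$ be $P_i\cap F$ with all later balls of the same color removed. Then $\mu(G_i)\ge(1-\alpha)\mu(P_i)$, and the sets $G_i$ of one color are disjoint. Adding the balls one color at a time produces $F^*$ by $m$ successive $\alpha$-enlargements.
\end{proof}

\begin{lemma}\label{lem:hole}
Fix $\alpha\in(0,1)$ and $q>1$, and put $\gamma=1/(2q)$. There are constants $K,c>0$ and, for each integer $N\ge1$, constants $n(N)$ and $C_N$ with the following property. If $2B$ cannot be covered by $n(N)$ successive $\alpha$-enlargements of the ball $B$, then there is a weight $u$ with
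\begin{align*}
 [u]_{RH_q}\le K,\qquad u=2^{-N}\text{ on }B,\qquad u(2B)\ge c\mu(B),\qquad u\le\min\{1,C_N(M1_B)^\gamma\}.
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:saturate} with $\eta=2^{-Nq}$. Set $n(N)=Nm+1$, $F_{-1}=\emptyset$, $F_0=B$ and $F_{k+1}=F_k^*$ for $0\le k<N$.

We have $F_k\subseteq\{M1_B\ge c_k\}$ for constants $c_k\in(0,1]$ independent of $B$; in particular $\mu(F_k)<\infty$. Indeed, we may take $c_0=1$. A point $x\in F_{k+1}\setminus F_k$ lies in a ball $P$ with $\mu(P\cap F_k)\ge\frac12\mu(P)$, so \eqref{CR} gives $c_k^{1/2}\lesssim M1_B(x)^{1/2}$.

Let $\varphi=\min\{1,c_N^{-1}M1_B\}^\gamma$. Then $\varphi=1$ on $F_N$, and by \eqref{CR}
\begin{align}\label{phi}
 \Big(\fint_P\varphi^q\,d\mu\Big)^{1/q}\lesssim\inf_P\varphi\qquad\text{for every ball }P.
\end{align}
Define $u=2^{k-N}$ on $F_k\setminus F_{k-1}$ for $0\le k\le N$, and $u=\varphi$ outside $F_N$. Then $u=2^{-N}$ on $B$ and $u\le\varphi$. The ball $2B$ is not $\alpha$-close to $F_N$, since otherwise one more enlargement would cover it. As $\varphi\gtrsim1$ on $2B$, we get $u(2B)\gtrsim\alpha\mu(B)$.

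It remains to test the RHI on a ball $P$. If $P$ is not $\frac\alpha2$-close to $F_N$, then $u_P\ge\frac\alpha2\inf_P\varphi$, and we conclude by \eqref{phi} and $u\le\varphi$. Otherwise let $k\in\{0,\dots,N\}$ be the first index for which $P$ is $\frac\alpha2$-close to $F_k$. If $k<N$, then $P$ is $\eta$-close to $F_{k+1}$, and so
\begin{align*}
 \fint_Pu^q\,d\mu\le2^{(k+1-N)q}+\eta\le2\cdot2^{(k+1-N)q}.
\end{align*}
For $k=N$ this bound is trivial. Since $\varphi=1$ on at least half of $P$, \eqref{phi} gives $\inf_P\varphi\gtrsim1$. Hence $u\gtrsim2^{k-N}$ on $P\setminus F_{k-1}$. This set has measure at least $\frac\alpha2\mu(P)$ by the choice of $k$, so $u_P\gtrsim\alpha2^{k-N}$. Thus $[u]_{RH_q}\lesssim1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
Assume 1), and let $w\in RH_q$. By \eqref{holder}, there is an $\alpha$ such that $w(E)\le\frac12w(P)$ for every subset $E$ of a ball $P$ with $\mu(E)\le\alpha\mu(P)$. For an $\alpha$-enlargement $F'$ of $F$ we obtain
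\begin{align*}
 w(F'\setminus F)\le\sum_iw(P_i\setminus G_i)\le\sum_iw(G_i)\le w(F).
\end{align*}
Thus $w(2B)\le2^nw(B)$, and 2) follows from \eqref{ST}. If the balls are thick, Lemma \ref{lem:stein} allows the same argument for $w\in A_\infty$. Such a weight is then doubling, so it satisfies an RHI by Theorem \ref{thm:weak}, and 4) follows. Clearly 4) implies 2), and 2) implies 3).

Now suppose that filling fails for some $\alpha$, and fix $q>1$. We construct a weight in $RH_q$ that is not doubling; constants may depend on $\alpha$ and $q$. For each $n\ge1$, take a ball $B_n$ whose double cannot be covered by $n$ successive $\alpha$-enlargements of $B_n$. Fix a ball $B_0$ with center $x_0$, and put
\begin{align*}
 \psi_n=(M1_{B_n})^\gamma,\qquad\xi_n=\inf_{B_n}\psi_0\in(0,1],\qquad\zeta_n=\inf_{B_0}\psi_n\in(0,1].
\end{align*}
For every fixed ball $P$ we have
\begin{align}\label{interaction}
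 \fint_{B_n}(M1_P)^\gamma\,d\mu\lesssim_P\xi_n,\qquad\fint_P\psi_n\,d\mu\lesssim_P\zeta_n.
\end{align}
The first bound follows from \eqref{CR}, because $M1_P(x)$ and $M1_{B_0}(x)$ are both comparable to $1/\mu(B(x_0,1+\rho(x_0,x)))$. The second is \eqref{CR} on a ball containing $P\cup B_0$.

\emph{Case 1: $\liminf\xi_n\zeta_n=0$.} We choose inductively indices $n_N\ge n(N)$ and numbers $a_N>0$. Writing $P_N=B_{n_N}$, and $u_N$ for the weight given by Lemma \ref{lem:hole} for $P_N$ and $N$, we require
\begin{align*}
 a_NC_N\zeta_{n_N}\le2^{-N}\qquad\text{and}\qquad a_J\fint_{P_I}u_J\,d\mu\le2^{-I-J}a_I\quad\text{for }I\ne J.
\end{align*}
By \eqref{interaction}, the new requirements at step $N$ hold if $C'\xi_{n_N}\le a_N\le c'/\zeta_{n_N}$, where $C'$ and $c'$ depend on $N$ and the earlier choices but not on $n_N$. They can therefore be met by making $\xi_{n_N}\zeta_{n_N}$ small.

The function $w=\sum_Na_Nu_N$ is integrable on balls, by \eqref{interaction} and the first requirement. Minkowski's inequality gives $[w]_{RH_q}\le K$. But $w(P_I)\le2^{1-I}a_I\mu(P_I)$ and $w(2P_I)\ge ca_I\mu(P_I)$, so $w$ is not doubling.

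\emph{Case 2: $\xi_n$ and $\zeta_n$ are bounded away from zero.} Since $\psi_n\ge\zeta_n$ on $B_0$, the weak $(1,1)$ bound gives $\inf_n\mu(B_n)>0$. By \eqref{CR}, $\inf_{2B_n}\psi_0\gtrsim\xi_n$, so all the balls $2B_n$ lie in one set $\Omega$ of finite measure.

Let $P_N=B_{n(N)}$ have radius $r_N$, and let $u_N$ be the corresponding weight. The balls $\frac1{2\kappa}P_N\subseteq\Omega$ have measures bounded from below, so some point $x$ lies in infinitely many of them. We pass to that subsequence. The concentric balls $B(x,r_N/2\kappa)\subseteq P_N$ also have measures bounded from below, so their intersection $S$ has positive measure.

A further subsequence of $(u_N)$ has a weak$^*$ limit $u$ in $L^\infty$. Then $u(\Omega)>0$ and $u=0$ on $S$. The weak lower semicontinuity of $L^q$ norms gives $[u]_{RH_q}\le K$. Since doubling $RH_q$ weights are positive almost everywhere, $u$ is not doubling.
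\end{proof}

\section{Metrics with subdivisible balls}\label{sec:subdiv}

We turn to the second question. No measure appears in this section.

\begin{defin}
A metric has \emph{subdivisible balls} if there is an $N$ with the following property. Whenever $B$ is a ball of radius $r$ and $P$ is a ball of radius $u\le r$, the set $B\cap P$ is covered by at most $N$ balls that are \emph{contained in $B$} and have radii in $[u/N,u]$.
\end{defin}

The $\ell^\infty$ metric of $\R^n$ has this property, while the Euclidean metric of the plane does not.

\begin{theorem}\label{thm:subdiv}
Let $(X,d)$ be a geometrically doubling metric space, and let $0<\theta<1$ and $0<\eps\le1$. There is a metric $d'$ with subdivisible balls such that
\begin{align*}
 d^\theta\le d'\le(1+\eps)d^\theta.
\end{align*}
The constant $N$ depends only on $\theta$, $\eps$ and the geometric doubling constant.
\end{theorem}

We obtain $d'$ as a fixed point. Put $d_0=d^\theta$ and $\gamma=2-2^\theta\in(0,1)$. For $s\ge t>0$, concavity gives $(s+t)^\theta-s^\theta\le(2^\theta-1)t^\theta$. Therefore
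\begin{align}\label{gap}
 d_0(x,z)\le d_0(x,y)+d_0(y,z)-\gamma\min\{d_0(x,y),d_0(y,z)\}.
\end{align}
Set $K=48/\gamma$ and $L=\max\{48K,24/\eps\}$. For each $s\in2^\Z$, fix a maximal $s$-separated set $\Net_s$ in $(X,d_0)$.

A \emph{link} is a triple $(s,a,b)$ with $s\in2^\Z$, $a,b\in\Net_s$ and $Ls/4\le d_0(a,b)\le Ls$. It \emph{serves} the pair $(x,y)$ if $d_0(x,a)<3Ks$ and $d_0(b,y)<3Ks$. In that case
\begin{align}\label{scale}
 Ls/8\le d_0(x,y)\le2Ls,
\end{align}
so only finitely many links serve a given pair. Let $\mathcal G$ be the set of metrics $g$ with $d_0\le g\le(1+\eps)d_0$. For $g\in\mathcal G$, put $Tg(x,x)=0$ and, for $x\ne y$,
\begin{align}\label{T}
 Tg(x,y)=\min\Big(\max\{g(x,a),s\}+d_0(a,b)+\max\{g(b,y),s\}\Big),
\end{align}
where the minimum runs over the links serving $(x,y)$. A link attaining it is \emph{optimal}.

\begin{lemma}\label{lem:T}
Let $g\in\mathcal G$. Then
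\begin{enumerate}
\item[1)] every pair of distinct points is served by a link, and $d_0\le Tg\le(1+24/L)d_0$;
\item[2)] an optimal link for $(x,y)$ satisfies $d_0(x,a)\le Ks$ and $d_0(b,y)\le Ks$;
\item[3)] if $g\le Tg$, then $Tg\in\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=d_0(x,y)>0$.

1) The lower bound is the triangle inequality. Let $s\in2^\Z$ be the least number with $(L-2)s\ge R$, and take $a,b\in\Net_s$ with $d_0(x,a),d_0(b,y)<s$. Then
\begin{align*}
 Ls/4\le R-2s\le d_0(a,b)\le R+2s\le Ls,
\end{align*}
so $(s,a,b)$ is a link serving $(x,y)$. Since $g\le2d_0$ and $s\le4R/L$, we get $Tg(x,y)\le R+6s\le(1+24/L)R$.

2) We have $d_0(a,y)\ge Ls/4-3Ks>d_0(x,a)$. By \eqref{gap},
\begin{align*}
 R+\gamma d_0(x,a)\le d_0(x,a)+d_0(a,y)\le Tg(x,y)\le R+24R/L.
\end{align*}
Now \eqref{scale} gives $\gamma d_0(x,a)\le48s$. The other bound is symmetric.

3) The function $Tg$ is symmetric, so by 1) we only need $Tg(x,z)\le Tg(x,y)+Tg(y,z)$ for distinct points. We may assume that $d_0(y,z)\le R$. Let $(s,a,b)$ be optimal for $(x,y)$. If $d_0(y,z)<2Ks$, this link serves $(x,z)$ by 2), and
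\begin{align*}
 Tg(x,z)\le Tg(x,y)+g(y,z)\le Tg(x,y)+Tg(y,z).
\end{align*}
If $d_0(y,z)\ge2Ks$, we use 1), the bound $d_0(x,z)\le2R\le4Ls$, and \eqref{gap}:
\begin{align*}
 Tg(x,z)\le d_0(x,z)+96s\le d_0(x,y)+d_0(y,z)-2\gamma Ks+96s.
\end{align*}
The last two terms cancel, and $d_0\le Tg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subdiv}]
The map $T$ is monotone and $d_0\le Td_0$. By Lemma \ref{lem:T} and induction, $T^nd_0$ is an increasing sequence in $\mathcal G$. Its limit $d'$ belongs to $\mathcal G$. The minimum in \eqref{T} is over a finite set that does not depend on $g$, so $Td'=d'$. In the rest of the proof, balls refer to $d'$.

We claim that for every $y\in B=B(x,r)$ there are $s\in2^\Z$, $b\in\Net_s$ and $t$ with
\begin{align}\label{step}
 y\in B(b,t)\subseteq B,\qquad\frac r{8L}\le s<t\le\frac r2.
\end{align}
If $d'(x,y)<r/2$, take $s\in[r/L,2r/L)$, a point $b\in\Net_s$ with $d_0(b,y)<s$, and $t=2s$. Then $y\in B(b,t)\subseteq B(x,r/2+4s)\subseteq B$.

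If $d'(x,y)\ge r/2$, let $(s,a,b)$ be an optimal link for $(x,y)$ and $g=d'$. Since $r/4\le d_0(x,y)<r$, \eqref{scale} gives $r/(8L)\le s\le8r/L$. Put
\begin{align*}
 t_0=r-\max\{d'(x,a),s\}-d_0(a,b),\qquad t=\min\{t_0,3Ks\}.
\end{align*}
From $Td'(x,y)=d'(x,y)<r$ we get $t_0>\max\{d'(b,y),s\}$. Lemma \ref{lem:T} gives $d'(b,y)\le2Ks$. So $y\in B(b,t)$ and $s<t\le3Ks\le r/2$. If $z\in B(b,t)$, then $d_0(b,z)<3Ks$, so the same link serves $(x,z)$. Hence
\begin{align*}
 d'(x,z)=Td'(x,z)\le r-t_0+\max\{d'(b,z),s\}<r.
\end{align*}
This proves \eqref{step}.

Now let $P$ have radius $u\le r$, and let $y\in B\cap P$. Apply \eqref{step} to $B$, then to the resulting ball, and so on, until the new radius is at most $u$. We end with a ball $B(b,t)\subseteq B$ containing $y$, where $b\in\Net_s$ and $u/(8L)\le s<t\le u$. As $b\in2P$, geometric doubling bounds the number of pairs $(s,b)$ that occur when $y$ varies. The balls obtained for one pair are concentric, so their union is again a ball. It is contained in $B$ and has radius in $[u/(8L),u]$. These unions form the required cover.
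\end{proof}

\section{Strong Reverse H\"older Inequality and Gehring's lemma}\label{sec:strong}

\subsection{Spaces with subdivisible balls}

\begin{theorem}\label{thm:strong}
Let $(X,d)$ be a metric space with subdivisible balls, and let $\mu$ be any doubling measure on it. Let $B$ be a ball, and let $w\ge0$ satisfy $0<w(B)<\infty$.
\begin{enumerate}
\item[1)] If $\int_PM(1_Pw)\,d\mu\le Aw(P)$ for all balls $P\subseteq B$, then
\begin{align}\label{strong}
 \fint_Bw^{1+\eps}\,d\mu\le2\Big(\fint_Bw\,d\mu\Big)^{1+\eps}\qquad\text{for }0<\eps\le c/A.
\end{align}
\item[2)] If $q>1$ and $(\fint_Pw^q\,d\mu)^{1/q}\le K\fint_Pw\,d\mu$ for all balls $P\subseteq B$, then
\begin{align*}
 \Big(\fint_Bw^{q+\eps}\,d\mu\Big)^{1/(q+\eps)}\le2K\fint_Bw\,d\mu\qquad\text{for }0<\eps\le c_qK^{-q}.
\end{align*}
\end{enumerate}
Here $c>0$ depends only on $D$ and $N$, and $c_q>0$ also on $q$.
\end{theorem}

\begin{proof}
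Let $r$ be the radius of $B$. If $y\in B$ and $u\le r$, then $y$ lies in a sub-ball of $B$ with radius in $[u/2N,u/2]$, and this sub-ball is contained in $B(y,u)$. The same applies to every ball, so the balls are thick. We work in the space of homogeneous type $(B,d,\mu)$, whose balls are the sets $P\cap B$ with $P=B(y,u)$ and $y\in B$.

If $u\le r$, cover $P\cap B$ by at most $N$ balls $P_j\subseteq B$ that meet $P$ and have radii in $[u/N,u]$. If $u>r$, use the single ball $P_1=B$. In both cases
\begin{align}\label{cover}
 P_j\subseteq3P\cap B,\qquad P\cap B\subseteq3NP_j,\qquad\mu(P_j)\eqsim\mu(P\cap B)\eqsim\mu(3P\cap B).
\end{align}

1) By \eqref{cover} and Lemma \ref{lem:stein},
\begin{align*}
 \int_{P\cap B}M_B(1_{P\cap B}w)\,d\mu\lesssim\sum_j\int_{3NP_j}M(1_{P_j}w)\,d\mu\lesssim\sum_j\int_{P_j}M(1_{P_j}w)\,d\mu\lesssim Aw(3P\cap B).
\end{align*}
So Theorem \ref{thm:weak} applies in the space $B$ with $\sigma=3$. We use it for the ball $B$ itself, which is the whole space and equals all its dilates. Normalizing $w_B=1$, we get $\fint_Bw^{1+\eps_0}\,d\mu\le C$ with $\eps_0\eqsim1/A$ and $C\lesssim1$. By H\"older's inequality, $\fint_Bw^{1+\tau\eps_0}\,d\mu\le C^\tau$ for $0<\tau<1$. This is at most $2$ when $\tau$ is small, which proves \eqref{strong}.

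2) The hypothesis and \eqref{cover} give
\begin{align}\label{weakRH}
 \fint_{P\cap B}w^q\,d\mu\lesssim\sum_j\fint_{P_j}w^q\,d\mu\lesssim_qK^q\Big(\fint_{3P\cap B}w\,d\mu\Big)^q.
\end{align}
It follows that $M_B(1_{P\cap B}w^q)\lesssim_qK^q(M_B(1_{5P\cap B}w))^q$ on $P\cap B$. Indeed, a ball of radius at most $u$ that meets $P$ has its triple inside $5P$, and we apply \eqref{weakRH} to that ball. On a larger ball meeting $P\cap B$, the average of $1_{P\cap B}w^q$ is $\lesssim\fint_{P\cap B}w^q\,d\mu$, and we apply \eqref{weakRH} to $P$. The $L^q$ bound for $M_B$ now yields, as in \cite[Section 6]{AHT},
\begin{align*}
 \int_{P\cap B}M_B(1_{P\cap B}w^q)\,d\mu\lesssim_qK^qw^q(5P\cap B).
\end{align*}
The argument of part 1), with $\sigma=5$, proves \eqref{strong} for $w^q$ with $A\eqsim_qK^q$. Together with the hypothesis for $P=B$, this is the claim.
\end{proof}

\begin{corollary}\label{cor:main}
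Every space of homogeneous type $(X,\rho,\mu)$ has a quasi-metric $\rho'$, equivalent to $\rho$ and equal to a power of a metric, whose balls satisfy both parts of Theorem \ref{thm:strong} for every doubling measure. In particular, the classes defined by $\rho'$ satisfy
\begin{align*}
 A_\infty=\bigcup_{q>1}RH_q\qquad\text{and}\qquad RH_q=\bigcup_{\eps>0}RH_{q+\eps}.
\end{align*}
If $\rho$ is a metric and $\delta>0$, we can arrange that $\rho\le\rho'\le(1+\delta)\rho$.
\end{corollary}

\begin{proof}
By \cite{MS1}, there are $\beta\in(0,1]$ and a metric $d$ with $d\eqsim\rho^\beta$. If $\rho$ is a metric, take $d=\rho$ and $\beta=1$. With $d'$ from Theorem \ref{thm:subdiv}, the quasi-metric $\rho'=(d')^{1/(\beta\theta)}$ is equivalent to $\rho$ and has the same balls as $d'$. In the metric case, $\rho\le\rho'\le(1+\eps)^{1/\theta}\rho$.
\end{proof}

\subsection{Length spaces}
A metric measure space has \emph{annular decay} if, for some $C_0,\beta>0$,
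\begin{align}\label{annular}
 \mu\big(B(x,r)\setminus B(x,(1-t)r)\big)\le C_0t^\beta\mu(B(x,r))\qquad\text{for }x\in X,\ r>0,\ 0<t<1.
\end{align}
Length spaces with a doubling measure satisfy \eqref{annular} \cite{Bu}. Their balls are also thick. Given $y\in B=B(x,r)$ and $u\le r$, follow a path of length less than $r$ from $y$ to $x$, and stop after length $u/2$ or upon reaching $x$. The ball of radius $u/2$ around the stopping point lies in $B\cap B(y,u)$.

\begin{theorem}\label{thm:length}
Suppose that a doubling metric measure space has thick balls and annular decay. Then every $w\in A_\infty$ satisfies \eqref{strong} on every ball, with $A=[w]_{A_\infty}$ and $c$ depending only on the space.
\end{theorem}

\begin{proof}
Let $B=B(x,r)$, $t=e^{-C'A}$ and $B^+=(1+t)B$. If $C'$ is large, \eqref{annular} and Lemma \ref{lem:stein} give $w(B^+\setminus B)\le\frac12w(B^+)$, so $w(B^+)\le2w(B)$. Cover $B$ by the balls $P_i$ of radius $tr/2$ centered at a maximal $tr/2$-separated subset of $B$. The balls $2P_i\subseteq B^+$ have bounded overlap, and $\mu(P_i)\gtrsim t^{\nu}\mu(B)$ with $\nu=\log_2D$. For $\eps=c/A$, Theorem \ref{thm:weak} gives
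\begin{align*}
 \int_Bw^{1+\eps}\,d\mu\lesssim\sum_iw(2P_i)\Big(\frac{w(B^+)}{\mu(P_i)}\Big)^\eps\lesssim t^{-\nu\eps}w(B)(w_B)^\eps.
\end{align*}
Here $t^{-\nu\eps}=e^{\nu C'c}\lesssim1$. We reduce the constant to $2$ as in the proof of Theorem \ref{thm:strong}.
\end{proof}

\section{Annular decay after a bi-Lipschitz change of metric}\label{sec:annular}

In this section we keep the bi-Lipschitz class of a given metric. Recall that $(X,d)$ is \emph{uniformly perfect} if there is a $\lambda>1$ such that $B(y,\lambda u)\setminus B(y,u)\ne\emptyset$ whenever $B(y,\lambda u)\ne X$.

\begin{theorem}\label{thm:annular}
Let $(X,d)$ be a geometrically doubling metric space and $0<\eps\le1$. There is a metric $d'$ with $d\le d'\le(1+\eps)d$ such that, for every doubling measure $\mu$:
\begin{enumerate}
\item[1)] if $X$ has no isolated points, then all $d'$-spheres of positive radius are null, so $(X,d',\mu)$ has the filling property;
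\item[2)] if $X$ is uniformly perfect, then $(X,d',\mu)$ has annular decay.
\end{enumerate}
Conversely, if a doubling measure has annular decay for some metric bi-Lipschitz equivalent to $d$, then $X$ is uniformly perfect.
\end{theorem}

The construction resembles the net spanners of computational geometry \cite{GGN}. Below, balls refer to $d$ unless stated otherwise. Take $s$-separated sets $\Net_s$, $s\in2^\Z$, such that $\Net_{2s}\subseteq\Net_s$ and every point is at distance less than $2s$ from $\Net_s$. To get them, start from a maximal $1$-separated set, extend it maximally at each finer scale, and pass to maximal separated subsets at each coarser scale.

Let $L=48/\eps$. Call a pair $(a,b)$ \emph{cheap} if $a,b\in\Net_s$ and $d(a,b)\le Ls$ for some $s$. The \emph{price} of a pair is $d(a,b)$ if it is cheap, and $(1+\eps)d(a,b)$ otherwise. Let $d'(x,y)$ be the infimum of the total prices of finite chains from $x$ to $y$. This is a metric with $d\le d'\le(1+\eps)d$. The next lemma says that its spheres are porous.

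\begin{lemma}\label{lem:porous}
Let $r>0$ and $x,y,y'\in X$, and suppose that $t=d(y,y')$ satisfies $0<t\le\frac12d(x,y)$. Then $B(y,(2L+3)t)$ contains a ball of radius $t/32$ on which $|d'(x,\cdot)-r|>t/16$.
\end{lemma}

\begin{proof}
First we show that the steps of a chain that are not cheap can be made arbitrarily short without raising its price. Consider such a step $(v,v')$, of length $R>0$. Let $s\in2^\Z$ be the least number with $(L-4)s\ge R$, so that $s\le4R/L$. Take $a,b\in\Net_s$ with $d(v,a),d(b,v')<2s$. The pair $(a,b)$ is cheap, and the chain $v,a,b,v'$ has price at most $R+12s\le(1+\eps)R$. Its two outer steps have length at most $R/6$, and we can repeat the replacement.

Now choose $s\in2^\Z$ with $2t\le s<4t$. One of the points $y,y'$, which we call $z$, satisfies $B(z,t/2)\cap\Net_s=\emptyset$. Otherwise $\Net_s$ would contain two distinct points at distance less than $2t$.

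Put $f=d'(x,\cdot)$. Take a chain from $x$ to $z$ of price less than $f(z)+t/4$ in which every step is cheap or has length at most $t$. Since $d(x,z)\ge t$, the chain has a last point $z'$ outside $B(z,t/2)$. The next point is not in $\Net_s$, hence not in any coarser net. So the step leaving $z'$ has length at most $\max\{t,Ls/2\}\le2Lt$, and $d(z',y)\le(2L+2)t$.

The part of the chain from $z'$ to $z$ costs at least $t/2$, so $f(z')\le f(z)-t/4$. Hence $|f(v)-r|\ge t/8$ for some $v\in\{z,z'\}$. As $f$ is $2$-Lipschitz, the ball $B(v,t/32)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annular}]
Fix $x$ and $r>0$, and put $f=d'(x,\cdot)$.

1) At each $y$ with $f(y)=r$, Lemma \ref{lem:porous} applies with arbitrarily small $t$. So the sphere $\{f=r\}$ contains no density point of itself, and it is null. Example \ref{ex:plane} gives the filling property.

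2) Let $S_u=\{|f-r|<u\}$, and suppose that $u\le r/(128\lambda)$. If $y\in S_u$, then $d(x,y)\ge r/4\ge32\lambda u$. Uniform perfectness provides a point $y'$ with $16u\le d(y,y')<16\lambda u$. The ball given by Lemma \ref{lem:porous} lies in $S_{Ku}\setminus S_u$, where $K=1+32\lambda(2L+3)$. By doubling, $M(1_{S_{Ku}\setminus S_u})\ge c$ on $S_u$, with $c=c(D,L)>0$. The weak $(1,1)$ bound gives $\mu(S_u)\le C\mu(S_{Ku}\setminus S_u)$, that is,
\begin{align*}
 \mu(S_u)\le\frac C{C+1}\,\mu(S_{Ku}).
\end{align*}
Iterating, as in \cite{Bu,CM}, we get $\mu(S_u)\lesssim_{L,\lambda}(u/r)^\beta\mu(S_{Kr})$ for some $\beta>0$. Since $\mu(S_{Kr})\lesssim_{L,\lambda}\mu(\{f<r\})$, this proves \eqref{annular} for $d'$.

For the converse we may assume that $d$ satisfies \eqref{annular}, since uniform perfectness is a bi-Lipschitz invariant. Suppose that $I=B(y,u)=B(y,\lambda u)\ne X$ with $\lambda>2$. Let $R=\operatorname{dist}(y,X\setminus I)\ge\lambda u$, pick $z\notin I$ with $d(z,y)<2R$, and put $r=d(z,y)+u\in[R,3R]$. Then $I\subseteq B(z,r)\setminus B(z,(1-2/\lambda)r)$, while $\mu(I)=\mu(B(y,R))\gtrsim\mu(B(z,r))$. So \eqref{annular} bounds $\lambda$ from above.
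\end{proof}

\section{Failure of strong results for Euclidean balls}\label{sec:failure}

The counterexamples of \cite[Section 7]{AHT} rely on the flat sides of $\ell^\infty$ balls. Prats \cite{Pr} found a non-doubling Reverse H\"older weight on a closed subset of $\R$, and left open whether those counterexamples have analogues for Euclidean balls on closed subsets of $\R^n$. We show that they do.

\subsection{Closed subsets of Euclidean space}
In $\R^3$, let $\Gamma$ be the unit circle in the plane $\{x_3=0\}$. For $j\ge1$ put $\delta_j=2^{-j}$ and
\begin{align*}
 I=\{(0,0,z):|z|\le\tfrac12\},\qquad J_j=\{(s,0,0):1-\delta_j\le s\le1\}.
\end{align*}
Let $X$ be the union of the sets $(\Gamma\cup I\cup J_j)+(10j,0,0)$. With arc length, this closed set is Ahlfors $1$-regular. Given numbers $\eps_j\in(0,1]$, let $w=\eps_j$ on the $j$th copy of $I$, and $w=1$ elsewhere.

If a ball is centered outside the copies of $I$, or contains a copy of $\Gamma$, then $w$ takes its maximal value $1$ on a fixed proportion of the ball. The $A_\infty$ condition and all the $RH_p$ conditions hold uniformly on such balls.

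A ball centered on $I$ contains either all of $\Gamma$ or none of it. So, up to translation, each remaining ball $P$ lies in $I\cup J_j$. If $P$ misses $J_j$, then $w$ is constant on it. Otherwise $\mu(P\cap I)\ge\frac12$, and with $t=\mu(P\cap J_j)\le\delta_j$ we have
\begin{align*}
 \Big(\fint_Pw^p\,d\mu\Big)^{1/p}\eqsim\eps_j+t^{1/p}\quad(p\ge1),\qquad\int_PM(1_Pw)\,d\mu\lesssim\eps_j+t\eqsim w(P).
\end{align*}
For the second estimate, note that $M1_{P\cap J_j}\lesssim t$ on $I$, because $\operatorname{dist}(I,J_j)\ge\frac12$. The value $t=\delta_j$ is attained by the unit ball around the origin. We conclude:
\begin{enumerate}
\item[1)] if $\eps_j=\delta_j$, then $w\in A_\infty$, but $w\notin RH_p$ for every $p>1$;
\item[2)] if $\eps_j=\delta_j^{1/q}$, then $w\in RH_q$, but $w\notin RH_p$ for every $p>q$.
\end{enumerate}

The same computation works in $\R$ with $\Gamma=\{-1\}$, $I=\{0\}$ and $J_j=[1-\delta_j,2]$, if we use Lebesgue measure on the intervals and unit masses at the isolated points. For measures without atoms, Example \ref{ex:plane} shows that three is the least dimension in which Gehring's lemma can fail.

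\subsection{The role of thickness}
The space $X=[0,1]\cup[2,3]$ with Lebesgue measure has annular decay and the filling property. The weight $w=1_{[2,3]}$ is in $A_\infty$, since $M(1_Pw)\lesssim w(P)$ on $[0,1]$ for every ball $P$. The balls $B(1,1+t)$ with $t\to0$ show that it satisfies no RHI. Thus thickness cannot be dropped from part 4) of Theorem \ref{thm:filling} or from Theorem \ref{thm:length}.

\subsection{Failure of the local inequality for discs}
Finally, the local form of Theorem \ref{thm:strong} requires a change of metric even in the Euclidean plane. On the unit disc, let $w(x)=h(1-|x|)$, where $h(t)=t^{-1}\log^{-3}(e/t)$ is the profile used in \cite{AHT}. Then $w\in L\log L$ and $w\gtrsim1$, but $w\notin L^p$ for any $p>1$.

Nevertheless, $\int_PM(1_Pw)\,dx\lesssim w(P)$ for every sub-disc $P$. Let $s$ be its radius. For $s>\frac14$ the bound follows from $w\in L\log L$ and $w\gtrsim1$. If $P$ is at distance at least $s$ from the unit circle, then $w$ is comparable to a constant on $P$. In the remaining case the center of $P$ has modulus at least $\frac12$. The set $\{x\in P:1-|x|<t\}$ then lies in a cap of $P$ of height $2t$, which has area $\lesssim s^{1/2}t^{3/2}$. Summing over dyadic values $t\lesssim s$ gives $(\fint_Pw^{5/4}\,dx)^{4/5}\lesssim h(s)\lesssim w_P$, and the $L^{5/4}$ bound for $M$ completes the argument.

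\begin{thebibliography}{99}
\bibitem{AHT} T. C. Anderson, T. Hyt\"onen and O. Tapiola, \emph{Weak $A_\infty$ weights and weak reverse H\"older property in a space of homogeneous type}, J. Geom. Anal. 27 (2017), 95--119.
\bibitem{AW} T. C. Anderson and D. E. Weirich, \emph{A dyadic Gehring inequality in spaces of homogeneous type and applications}, New York J. Math. 24 (2018), 1--19.
\bibitem{Bu} S. M. Buckley, \emph{Is the maximal function of a Lipschitz function continuous?}, Ann. Acad. Sci. Fenn. Math. 24 (1999), 519--528.
\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.
\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.
\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.
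\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Liouville theorems for harmonic sections and applications}, Comm. Pure Appl. Math. 51 (1998), 113--138.
\bibitem{CF} A. C\'ordoba and R. Fefferman, \emph{A geometric proof of the strong maximal theorem}, Ann. of Math. 102 (1975), 95--100.
\bibitem{GGN} J. Gao, L. J. Guibas and A. Nguyen, \emph{Deformable spanners and applications}, Comput. Geom. 35 (2006), 2--19.
\bibitem{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.
\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013), 777--818.
\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. 263 (2012), 3883--3899.
\bibitem{KKM} J. Kinnunen, E.-K. Kurki and C. Mudarra, \emph{Characterizations of weak reverse H\"older inequalities on metric measure spaces}, arXiv:2107.05022.
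\bibitem{KS} J. Kinnunen and P. Shukla, \emph{Gehring's lemma and reverse H\"older classes on metric measure spaces}, Comput. Methods Funct. Theory 14 (2014), 295--314.
\bibitem{KK} R. Korte and O. E. Kansanen, \emph{Strong $A_\infty$-weights are $A_\infty$-weights on metric spaces}, Rev. Mat. Iberoam. 27 (2011), 335--354.
\bibitem{Ku} E.-K. Kurki, \emph{Limiting conditions of Muckenhoupt and reverse H\"older classes on metric measure spaces}, arXiv:2204.01441.
\bibitem{KM} E.-K. Kurki and C. Mudarra, \emph{On the extension of Muckenhoupt weights in metric spaces}, Nonlinear Anal. 215 (2022), 112671.
\bibitem{Ma} O. E. Maasalo, \emph{The Gehring lemma in metric spaces}, arXiv:0704.3916.
\bibitem{MS1} R. A. Mac\'ias and C. Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. 33 (1979), 257--270.
\bibitem{MS2} R. A. Mac\'ias and C. Segovia, \emph{A well behaved quasi-distance for spaces of homogeneous type}, Trabajos de Matem\'atica 32, Instituto Argentino de Matem\'atica, 1981.
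\bibitem{Pr} M. Prats, \emph{Weak reverse H\"older inequalities for doubling measures on closed subsets of $\R^d$}, arXiv:2610.05320.
\bibitem{St} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. 32 (1969), 305--310.
\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.
\end{thebibliography}

\end{document}
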